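\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{A nearly linear bound for the intersection spectrum\\ of $3$-chromatic intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection spectrum of a hypergraph records the numbers of vertices in which two distinct edges can meet. In 1973, Erd\H{o}s and Lov\'asz asked how few elements it can have when the hypergraph is $k$-uniform, intersecting and $3$-chromatic. Buci\'c, Glock and Sudakov proved a lower bound of $\Omega(k^{1/2}/\log k)$. We improve this to $\Omega(k/\log k)$, which is optimal up to the logarithmic factor. The proof uses hypercontractivity to find polynomially many vertices which span exponentially many edges, and then applies the Ray-Chaudhuri--Wilson theorem. We also show that the spectrum has an element between $\eps k$ and $(1-\eps)k$, for an absolute constant $\eps>0$.
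\end{abstract}

\section{Introduction}

A hypergraph $H$ is \emph{$2$-colorable}, or has \emph{property B}, if its vertex set $V(H)$ can be split into two parts neither of which contains an edge. All our hypergraphs are finite, and we call one \emph{$k$-uniform} if all its edges have $k$ vertices. The systematic study of property B for finite hypergraphs goes back to Erd\H{o}s and Hajnal~\cite{EH61}. One of its first results, obtained by Erd\H{o}s~\cite{E63} by coloring at random, is that a $k$-uniform hypergraph without property B needs at least $2^{k-1}$ edges.

In the 1973 paper which also contains the local lemma, Erd\H{o}s and Lov\'asz~\cite{EL75} considered the colorability of \emph{intersecting} hypergraphs, those in which any two edges share a vertex. For $k\ge2$, three colors always suffice for a $k$-uniform intersecting hypergraph, and the interesting ones are those which need all three. Examples include the family of all $k$-subsets of a set of size $2k-1$, and the Fano plane. Intersecting $3$-chromatic hypergraphs are very rigid: their edges are precisely the minimal sets which meet every edge.

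Erd\H{o}s and Lov\'asz expected this rigidity to be visible in the \emph{intersection spectrum}
\[
I(H)=\{|E\cap F| : E,F \text{ are distinct edges of } H\}.
\]
Let $i(k)$ be the smallest size of $I(H)$ among $k$-uniform $3$-chromatic intersecting hypergraphs. Trivially $i(k)\le k-1$, and iterating the Fano plane gives $i(k)\le (k-1)/2$ when $k$ is a power of~$3$. In the other direction, Erd\H{o}s and Lov\'asz, and also Shelah, showed that the largest element of the spectrum is $\Omega(k/\log k)$. For the number of elements, however, the bound in~\cite{EL75} is only $i(k)\ge 3$ for large $k$, and it remained open for almost fifty years whether $i(k)\to\infty$.

This was settled by Buci\'c, Glock and Sudakov~\cite{BGS22}, who combined dependent random choice with a density increment to prove that $i(k)=\Omega(k^{1/2}/\log k)$. To our knowledge, this has remained the best bound. They asked whether $i(k)$ is linear in $k$. Our main result answers this up to a logarithmic factor, and in particular shows that $i(k)=k^{1-o(1)}$.

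\begin{theorem}\label{thm:main}
For all sufficiently large $k$, every $k$-uniform $3$-chromatic intersecting hypergraph $H$ satisfies
\[
|I(H)|\ge \frac{k}{9\log_2 k}.
\]
\end{theorem}

We deduce this from a local version of Erd\H{o}s' bound on the number of edges. Although our hypergraphs may have exponentially many vertices, exponentially many of their edges can always be found on a very small part of the vertex set.

\begin{theorem}\label{thm:core}
Every $k$-uniform $3$-chromatic intersecting hypergraph has a set of at most $2^{10}k^6$ vertices which contains at least $\frac14(3/2)^k$ edges.
\end{theorem}

We do not prove that $i(k)$ is linear. A linear bound would force the spectrum to have an element of linear size, and indeed one at linear distance from both $0$ and $k$. Neither statement follows from Theorem~\ref{thm:main}, but we can prove both directly.

\begin{theorem}\label{thm:location}
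There is an absolute constant $\eps>0$ such that every $k$-uniform $3$-chromatic intersecting hypergraph $H$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\max I(H)\ge (k-1)/2$.
\item If $k$ is sufficiently large, then $I(H)$ has an element in $[\eps k,(1-\eps)k]$.
\end{enumerate}
\end{theorem}

A linear bound on $\max I(H)$ was conjectured by Erd\H{o}s and Lov\'asz. As far as we recall, such a bound, with a smaller constant, was announced in 2026 in the online discussion of~\cite{Bloom}. We have not been able to consult that argument, and we claim no priority for the linearity in~(i).

\section{Intersection sizes in $3$-chromatic intersecting hypergraphs}

This section contains the proofs of all three theorems. We first collect the tools and explain the strategy.

\subsection{Preliminaries}

A \emph{transversal} of a hypergraph is a set of vertices which meets every edge. The following observation is folklore.

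\begin{prop}\label{prop:transversal}
If $H$ is not $2$-colorable, then every transversal of $H$ contains an edge.
\end{prop}

\begin{proof}
The complement of a transversal contains no edge. If the transversal contained none either, the two sets would form a proper $2$-coloring.
\end{proof}

We need two classical theorems on set systems. The first is due to Ray-Chaudhuri and Wilson~\cite{RW75}. The second is due to Bollob\'as~\cite{B65}, and is used only for Theorem~\ref{thm:location}.

\begin{theorem}\label{thm:RW}
A $k$-uniform hypergraph with at most $n$ vertices and at most $s$ intersection sizes, where $s\le k\le n$, has at most $\binom ns$ edges.
\end{theorem}

\begin{theorem}\label{thm:bollobas}
Let $A_1,\dots,A_m$ be sets of size at most $a$ and $B_1,\dots,B_m$ sets of size at most $b$, such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. Then $m\le\binom{a+b}{b}$.
\end{theorem}

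Our last tool concerns a random pair of disjoint sets. Color each element of a finite set $V$ red, blue or green, uniformly and independently. Let $R$ be the set of red elements and $B$ the set of blue ones. For a family $\cA$ of subsets of $V$, write
\[
\mu(\cA)=\Prob[R\in\cA]=\Prob[B\in\cA].
\]
The next lemma is a form of the hypercontractive inequality of Bonami~\cite{Bon70}; see~\cite[Chapters 9 and 10]{OD14}. We include the standard inductive proof to obtain explicit exponents. What matters is that they add up to more than~$1$.

\begin{lemma}\label{lem:hyper}
Any two families $\cA,\cB$ of subsets of $V$ satisfy
\[
\Prob[R\in\cA,\ B\in\cB]\le\mu(\cA)^{3/4}\mu(\cB)^{1/2}.
\]
\end{lemma}

\begin{proof}
For a real function $f$ on the subsets of $V$, write $\Ex f$ for $\Ex[f(R)]$, and define $Tf(S)=\Ex[f(B)\mid R=S]$. We show by induction on $|V|$ that
\begin{equation}\label{eq:24}
\Ex (Tf)^4\le(\Ex f^2)^2.
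\end{equation}
This is trivial for $V=\emptyset$. Otherwise fix $v\in V$. For $S\subseteq V\sm\{v\}$ put $f_0(S)=f(S)$ and $f_1(S)=f(S\cup\{v\})$, and let $g_i=Tf_i$, computed on the ground set $V\sm\{v\}$. A red element is not blue, and an element which is not red is blue with probability $1/2$. Hence
\[
Tf(S\cup\{v\})=g_0(S)\qquad\text{and}\qquad Tf(S)=\frac{g_0(S)+g_1(S)}2 .
\]
For all real $a,b$ we have
\[
\Big(\frac23a^2+\frac13b^2\Big)^2-\frac13a^4-\frac23\Big(\frac{a+b}2\Big)^4=\frac{(a-b)^2(5a^2-2ab+5b^2)}{72}\ge0.
\]
Using this, then the triangle inequality in $L^2$, and then the induction hypothesis, we get
\[
\Ex(Tf)^4\le\Ex\Big(\frac23g_0^2+\frac13g_1^2\Big)^2
\le\Big(\frac23\sqrt{\Ex g_0^4}+\frac13\sqrt{\Ex g_1^4}\Big)^2
\le\Big(\frac23\Ex f_0^2+\frac13\Ex f_1^2\Big)^2=(\Ex f^2)^2 .
\]
This proves \eqref{eq:24}. By H\"older's inequality and \eqref{eq:24},
\[
\Prob[R\in\cA,\ B\in\cB]=\Ex[1_\cA\cdot T1_\cB]\le\mu(\cA)^{3/4}\big(\Ex(T1_\cB)^4\big)^{1/4}\le\mu(\cA)^{3/4}\mu(\cB)^{1/2}.\qedhere
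\]
\end{proof}

\subsection{Proof ideas}

If $H$ had only $k^{O(1)}$ vertices, then comparing its $2^{k-1}$ or more edges with Theorem~\ref{thm:RW} would immediately give $\Omega(k/\log k)$ intersection sizes. The following example of Erd\H{o}s and Lov\'asz~\cite{EL75} shows that there can be far more vertices. Take all $k$-subsets of a set $W$ of size $2k-2$. For each partition of $W$ into two halves, introduce a new vertex and form two edges by adding it to either half. Note, though, that the small set $W$ still contains exponentially many edges. Theorem~\ref{thm:core} says that such a set always exists.

We look for a small set $W$ which, with constant probability, is a transversal even after a random third of its vertices is deleted. By Proposition~\ref{prop:transversal}, what remains then contains an edge. A given edge survives the deletion with probability $(2/3)^k$, so $W$ must contain exponentially many edges.

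The set $W$ is built in rounds. Suppose that $W\sm R$ usually misses some edge. By symmetry, $W\sm B$ usually misses some edge too. Inside $W$ the first edge is red and the second is blue, so they have to meet outside $W$. Now the first edge depends only on $R$ and the second only on $B$. Lemma~\ref{lem:hyper} shows that they are unlikely to meet in a vertex which the second edge uses only rarely. We therefore add to $W$ all vertices which it uses often, of which there are only $k^{O(1)}$. With constant probability, \emph{every} edge missed by $W\sm R$ contains one of the new vertices. As edges have only $k$ vertices, this cannot go on for more than $O(k)$ rounds.

\medskip
\noindent\textbf{Remark.} The way we measure progress comes from the classical proof that the decision tree depth of a Boolean function is at most the product of its two certificate complexities; see Blum and Impagliazzo~\cite{BI87} and the survey~\cite{BW02}. Studying an intersecting family through random disjoint sets and a small set of important vertices is in the spirit of Friedgut~\cite{F08} and of Dinur and Friedgut~\cite{DF09}.

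\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:core}}

The main step needs no assumption on the chromatic number. Throughout, $R$ and $B$ are the red and blue sets of a uniformly random $3$-coloring of $V=V(H)$.

\begin{lemma}\label{lem:robust}
Let $H$ be an intersecting hypergraph whose edges are non-empty and have size at most $k$. Then there is a set $W\subseteq V$ with $|W|\le2^{10}k^6$ such that $W\sm R$ is a transversal of $H$ with probability at least $1/4$.
\end{lemma}

\begin{proof}
For $W,S\subseteq V$, let
\[
\cM(W,S)=\{E\in E(H): E\cap W\subseteq S\}
\]
be the set of edges missed by $W\sm S$. Let $\phi(W,S)$ be the maximum of $|E\sm W|$ over $E\in\cM(W,S)$, with $\phi(W,S)=0$ if there is no such edge. Our potential is
\[
\Phi(W)=\Ex[\phi(W,R)]\in[0,k].
\]
If $W\subseteq W'$, then $\cM(W',S)\subseteq\cM(W,S)$, and hence $\phi(W',S)\le\phi(W,S)$ for every $S$.

\begin{claim*}
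Suppose that $W\sm R$ is a transversal with probability less than $1/4$. Then there is a set $U\subseteq V\sm W$ with $|U|\le k(4k)^4$ and $\Phi(W\cup U)\le\Phi(W)-1/4$.
\end{claim*}

\begin{proof}
Let $\cB$ be the family of all $S\subseteq V$ with $\cM(W,S)\ne\emptyset$, so that $\mu(\cB)>3/4$. For each $S\in\cB$ fix an edge $F_S\in\cM(W,S)$. For $v\in V$ put
\[
\cB_v=\{S\in\cB: v\in F_S\}\qquad\text{and}\qquad b_v=\mu(\cB_v).
\]
Each $S$ lies in at most $k$ of the families $\cB_v$, so $\sum_v b_v\le k$. Thus the set
\[
U=\{v\in V\sm W: b_v\ge(4k)^{-4}\}
\]
has size at most $k(4k)^4$.

Let $\cA\subseteq\cB$ be the family of those $S$ for which some edge of $\cM(W,S)$ is disjoint from $U$, and fix such an edge $E_S$ for each $S\in\cA$. Put $\cA_v=\{S\in\cA:v\in E_S\}$ and $a_v=\mu(\cA_v)$. As before, $\sum_v a_v\le k$.

Suppose that $R\in\cA$ and $B\in\cB$. Since $H$ is intersecting, there is a vertex $v\in E_R\cap F_B$. We have $v\notin W$, because $E_R\cap W\subseteq R$ and $F_B\cap W\subseteq B$ are disjoint. We also have $v\notin U$, by the choice of $E_R$. So $R\in\cA_v$ and $B\in\cB_v$ for some $v\notin W\cup U$. Therefore
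\[
\Prob[R\in\cA,\ B\in\cB]\le\sum_{v\notin W\cup U}a_v^{3/4}b_v^{1/2}
\le\frac1{4k}\sum_v a_v^{3/4}b_v^{1/4}
\le\frac1{4k}\sum_v\frac{3a_v+b_v}4\le\frac14 .
\]
Here the first inequality is the union bound together with Lemma~\ref{lem:hyper}, the second uses the definition of $U$, and the third is the AM--GM inequality. The left-hand side is at least $\mu(\cA)+\mu(\cB)-1>\mu(\cA)-1/4$. It follows that $\mu(\cA)<1/2$, and so $\mu(\cB\sm\cA)>1/4$.

If $S\in\cB\sm\cA$, then $\cM(W,S)$ is non-empty and each of its edges meets $U$. As $U$ is disjoint from $W$, this shows that $\phi(W,S)\ge1$, and that every $E\in\cM(W\cup U,S)$ satisfies $|E\sm(W\cup U)|\le\phi(W,S)-1$. Hence $\phi(W\cup U,S)\le\phi(W,S)-1$. For all other $S$ the value of $\phi$ does not increase. Taking expectations proves the claim.
\end{proof}

Start with $W=\emptyset$, and replace $W$ by $W\cup U$ for as long as the claim applies. Since $\Phi$ takes values in $[0,k]$, this happens at most $4k$ times. The final set has at most $4k\cdot k(4k)^4=2^{10}k^6$ vertices, and it has the required property.
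\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Take $W$ from Lemma~\ref{lem:robust}, and let $m$ be the number of edges contained in $W$. By Proposition~\ref{prop:transversal}, the set $W\sm R$ contains an edge with probability at least $1/4$. A fixed edge avoids $R$ with probability $(2/3)^k$. The union bound gives $m(2/3)^k\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=|I(H)|$ and $n=2^{10}k^6$. Applying Theorem~\ref{thm:RW} to the edges found in Theorem~\ref{thm:core}, we obtain
\[
\frac14\Big(\frac32\Big)^k\le\binom ns\le\Big(\frac{en}s\Big)^s .
\]
The right-hand side is increasing in $s$ for $0<s\le n$. So if $s\le k/(9\log_2k)$, then
\[
k\log_2(3/2)-2\le\frac k{9\log_2k}\cdot\log_2\big(9e\cdot2^{10}k^5\log_2k\big)=\Big(\frac59+o(1)\Big)k .
\]
This is false for large $k$, because $\log_2(3/2)>0.58>5/9$.
\end{proof}

\noindent\textbf{Remark.} Uniformity is not essential here. Suppose that $H$ is intersecting and not $2$-colorable, and that its edge sizes lie between $k$ and $K$. The same proof finds $\frac14(3/2)^k$ edges on at most $2^{10}K^6$ vertices. By a theorem of Frankl and Wilson~\cite{FW81}, any family of subsets of an $n$-set with at most $s$ intersection sizes has at most $\sum_{i\le s}\binom ni$ members. Hence $|I(H)|=\Omega(k/\log K)$.

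\subsection{Proof of Theorem~\ref{thm:location}}

Both parts rest on the same observation. If a transversal meets some edge in a single vertex $y$, then every edge inside the transversal has to contain $y$.

\begin{proof}[Proof of \textup{(i)}]
Let $\lambda=\max I(H)$ and fix an edge $E$. For each $v\in E$ the set $(V\sm E)\cup\{v\}$ is a transversal, since its complement has only $k-1$ vertices. By Proposition~\ref{prop:transversal} it contains an edge. We may thus choose a minimal set $Y\subseteq V\sm E$ such that, for every $v\in E$, the set $Y\cup\{v\}$ contains an edge $F_v$. As $H$ is intersecting, $F_v\cap E=\{v\}$. In particular, the edges $F_v$ are distinct.

Let $y\in Y$. By minimality, $(Y\sm\{y\})\cup\{u\}$ contains no edge for some $u\in E$. By Proposition~\ref{prop:transversal}, some edge $G$ avoids this set. Since $u\notin G$, we have $G\ne E$, and so $|E\sm G|\ge k-\lambda$. For $v\in E\sm G$, the edges $G$ and $F_v$ can only meet in $y$. Hence every $y\in Y$ lies in at least $k-\lambda$ of the edges $F_v$.

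Now fix $w\in E$. The edge $F_w$ has $k-1$ vertices in $Y$, so
\[
(k-1)\lambda\ge\sum_{v\in E\sm\{w\}}|F_w\cap F_v|\ge(k-1)(k-\lambda-1).
\]
This gives $\lambda\ge(k-1)/2$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Put $Q=2^{k/10}$. Fix $0<\eps\le1/12$ so small that, for all large $k$, each of the three numbers
\begin{equation}\label{eq:Q}
2^{\eps k+1}\sum_{j\le\eps k+2}\binom kj,\qquad \eps^{-\eps k}(1-\eps)^{-k},\qquad\binom{2k+\lfloor7\eps k\rfloor}{2k}
\end{equation}
is at most $Q$. This is possible because their exponential growth rates tend to $0$ with $\eps$.

Suppose that $I(H)$ has no element in $[\eps k,(1-\eps)k]$. Then sharing more than $(1-\eps)k$ vertices is an equivalence relation on the edges, as $1-2\eps>\eps$. Let $\cK_1,\dots,\cK_N$ be its classes, and fix $C_i\in\cK_i$ for each $i$. Edges from different classes share fewer than $\eps k$ vertices. Every edge of $\cK_i$ contains a subset of $C_i$ of size more than $(1-\eps)k$, and a random $2$-coloring always has a monochromatic edge. Hence
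\[
1\le N\sum_{j\le\eps k}\binom kj2^{1-(1-\eps)k}\le NQ2^{-k},
\]
that is, $N\ge Q^9$. We will contradict this by encoding pairs of classes by single classes, using little extra information.

Choose $E_i\in\cK_i$ with $|E_i\cap C_i|$ as small as possible, and put $K_i=C_i\cap E_i$ and $D_i=C_i\sm E_i$. Then $|D_i|<\eps k$, and by the choice of $E_i$,
\begin{equation}\label{eq:kernel}
\text{every edge of $\cK_i$ which avoids $D_i$ contains $K_i$.}
\end{equation}
Let $Z$ contain each vertex independently with probability $\eps$. For each $i$, the probability that $D_i\subseteq Z$ and $E_i\cap Z=\emptyset$ is at least $1/Q$, by \eqref{eq:Q}. So there is a set $J$ of at least $N/Q$ indices such that $D_i\cap E_j=\emptyset$ for all $i,j\in J$.

\begin{claim*}
For each pair $\{i,j\}$ of distinct elements of $J$ there are a set $T_{ij}\subseteq V$ and an index $\ell$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
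\item for $h\in J$, we have $T_{ij}\cap E_h=\emptyset$ if and only if $h\in\{i,j\}$;
\item $|T_{ij}\sm C_\ell|\le7\eps k$ and $|C_\ell\sm T_{ij}|\le\eps k+2$.
\end{enumerate}
\end{claim*}

\begin{proof}
Let $D=D_i\cup D_j$, and let $\cG$ consist of the edges outside $\cK_i\cup\cK_j$ which avoid $D$. No edge of $\cG$ is contained in $E_i\cup E_j$. So we can take a minimal set $Y\subseteq V\sm(E_i\cup E_j)$ which meets every edge of $\cG$. The set $T_{ij}=Y\cup D$ satisfies (a), since $E_h\in\cG$ for all $h\in J\sm\{i,j\}$.

By minimality, for each $y\in Y$ there is $G_y\in\cG$ with $G_y\cap Y=\{y\}$. Pick $u\in K_i$ and $v\in K_j$ uniformly at random. A given $G_y$ contains $u$ or $v$ with probability at most $2\eps/(1-\eps)\le3\eps$. Fix $u$ and $v$ such that this happens for at most $3\eps|Y|$ vertices $y\in Y$.

By \eqref{eq:kernel}, the set $T_{ij}\cup\{u,v\}$ is a transversal of $H$, so it contains an edge $F$. If $u,v\notin G_y$, then $F$ can meet $G_y$ only in $y$, which forces $y\in F$. Hence $|Y\sm F|\le3\eps|Y|$. This gives $|Y|\le k/(1-3\eps)\le4k/3$, and in turn $|Y\sm F|\le4\eps k$. Let $\cK_\ell$ be the class of $F$. Then
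\[
|T_{ij}\sm C_\ell|\le|D|+|Y\sm F|+|F\sm C_\ell|\le7\eps k
\]
and $|C_\ell\sm T_{ij}|\le|C_\ell\sm F|+2\le\eps k+2$, which proves (b).
\end{proof}

Group the pairs $\{i,j\}$ according to the index $\ell$ and the set $T_{ij}\cap C_\ell$. By (b) and \eqref{eq:Q}, there are at most $NQ$ groups. Consider two pairs $\{i,j\}$ and $\{i',j'\}$ in the same group. The set $T_{ij}\cap C_\ell=T_{i'j'}\cap C_\ell$ avoids $E_{i'}\cup E_{j'}$. So by (a), the set $T_{ij}\sm C_\ell$ avoids $E_{i'}\cup E_{j'}$ if and only if the two pairs are equal. By Theorem~\ref{thm:bollobas} and \eqref{eq:Q}, each group has at most $Q$ pairs. Since $|J|\ge N/Q\ge 2$, we conclude that
\[
\frac{N^2}{4Q^2}\le\binom{|J|}2\le NQ^2 .
\]
Thus $N\le4Q^4$, which contradicts $N\ge Q^9$ for large $k$.
\end{proof}

\section{Concluding remarks}

We have shown that $\Omega(k/\log k)\le i(k)\le k-1$. The question of Buci\'c, Glock and Sudakov whether $i(k)$ is linear remains open. By Theorem~\ref{thm:RW}, it would be enough to find $2^{\Omega(k)}$ edges on $O(k)$ vertices. We do not know whether this is always possible. A proof would have to use uniformity more seriously than ours does, because the statement fails once edge sizes may differ by a factor of~$3$.

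To see this, fix a large $t$ and a small $\alpha>0$. For large $n$ there is a $t$-uniform hypergraph on $n$ vertices in which two edges share at most one vertex and every set of at least $\alpha n$ vertices contains an edge; see~\cite{EH66}. Take $m=\lceil n/t\rceil$ disjoint copies of it and one further vertex $x$. Call a union of one edge from each copy a \emph{selection}, and call a subset of one copy which meets all edges of that copy a \emph{blocker}. Let the edges of $H$ be the minimal sets which contain at least two of the following three things: the vertex $x$, a selection, and a blocker.

Every selection meets every blocker, so $H$ is intersecting. In any red-blue coloring there is a red selection or a blue blocker, and also a red blocker or a blue selection. So one color has two of the three things, and $H$ is not $2$-colorable. Its edge sizes lie between $(1-\alpha)n$ and $2n+t$. A set of $Cn$ vertices contains at most $(Ct)^{2m}$ selections, as an edge of a copy is determined by two of its vertices. There are at most $m\sum_{j\le\alpha n}\binom nj$ blockers in total. Hence, given $C\ge 1$ and $\delta>0$, we can choose $t$ and $\alpha$ so that for large $n$ no $Cn$ vertices contain $2^{\delta n}$ edges of $H$.

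\end{document}
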